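\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\view}{\mathit{view}}
\newcommand{\st}{\mathit{state}}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\col}{\mathit{col}}
\newcommand{\Bad}{\mathsf{bad}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\past}{{\downarrow}}

\begin{document}

\title{Asynchronous Games with\\ Weakly Connected Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the control of Zielonka automata with causal memory when processes
cannot work for long without hearing from each other. The problem is known to
be decidable for connectedly communicating plants, where a single process cannot
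do so. Gimbert asked about weakly connectedly communicating plants, where two
processes cannot both do so. We show that their control problem is undecidable,
and we find the exact threshold. Call a plant $(k,l)$-connected if no causal past
contains $k$ events of one process that are concurrent with $l$ events of
another. Control of $(k,l)$-connected plants is decidable if and only if
$\min(k,l)=1$. The decidable case extends to plants with arbitrary local
computation between communications.
\end{abstract}

\section{Introduction}

In the control problem one is given a plant, and looks for a way of restricting
its controllable actions so that all remaining behaviours are correct. When the
plant is a Zielonka automaton~\cite{Zie87}, each process has its own controller.
The controllers have \emph{causal memory}: when they synchronize, they learn
everything their partners know. Gimbert proved that the problem is undecidable
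in general~\cite{Gim22}. In his construction two groups of processes run
independently for an unbounded time and are compared afterwards. The two running
times are the coordinates of a grid.

One may hope to regain decidability by forbidding such long independent runs.
Madhusudan, Thiagarajan and Yang~\cite{MTY05} showed that a strong restriction of
this kind is enough. In their \emph{connectedly communicating} plants, a process
that makes $k$ steps without hearing from another one never hears from it again.
This excludes even a process that just waits while the others work. A plant is
\emph{weakly $k$-connectedly communicating} if the requirement applies only when
\emph{both} processes make $k$ steps without hearing from each other. Solving the
control problem for this class is posed as an open problem in the conclusion
of~\cite{Gim17}. The later construction of~\cite{Gim22} does not settle it, since
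it relies on the very behaviour that the class forbids.

In this paper we settle the question, allowing different bounds $k$ and $l$ for
the two processes. The control problem is decidable if one of the bounds is~$1$
(Theorem~\ref{th:upper}). It is undecidable for $k=l=2$, even if two processes
can never both make two steps without hearing from each other
(Theorem~\ref{th:lower}). So control of weakly $k$-connectedly communicating
plants is decidable exactly when $k=1$.

As an example of the decidable case, take an arbitrary network in which the only
communications hand over a single token, while all processes compute locally and
interact with their environments. The network may have cycles, and a process may
go without the token for an unbounded time. Such plants are in general neither
acyclic nor connectedly communicating.

Both proofs use ideas from the work of Genest, Gimbert, Muscholl and Walukiewicz
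on tree architectures~\cite{GGMW13}. Their algorithm replaces the activity of a
leaf between two synchronizations by a finite \emph{plan}, fixed in advance. We
do this for all processes at once, on any architecture. Their lower bound lets
the environment place concurrent \emph{challenges}, so that a process must behave
correctly because it cannot tell whether it is being tested. We use challenges to
force the controllers to explore and colour a fixed set of traces. These traces
contain no two long independent runs. Instead they form a copy of the hyperbolic
plane, where there is room for the computation of a Turing machine.

\medskip\noindent\textit{Related work.}
Control with causal memory is decidable for series-parallel
alphabets~\cite{GLZ04}, for tree and tree-like
architectures~\cite{GGMW13,MW14,LMP26}, and for decomposable games, which include
connectedly communicating plants and plants with four processes~\cite{Gim17}.
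Our decidable class strictly contains the connectedly communicating plants. We
have not determined how far it overlaps with decomposable games. Undecidability
has also been shown for Petri games with six players~\cite{Han23}.

The proof in~\cite{MTY05} decides the monadic second-order (MSO) theory of the
event structure of the plant by interpreting it in a tree. Our
Lemma~\ref{l:tree} adapts that argument. Thiagarajan and Yang conjectured that
this theory is decidable whenever the event structure is grid-free~\cite{TY14}.
Chalopin and Chepoi refuted the conjecture with an example whose graph of
configurations is hyperbolic and has infinite treewidth~\cite{CC19}. This is the
closest precedent for our lower bound, and the idea of using hyperbolic geometry
here comes from it. Their result does not decide the control problem, since
control is decidable for many plants with an undecidable MSO
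theory~\cite{GGMW13}. Running a Turing machine along rows of growing length in
the hyperbolic plane goes back to Robinson~\cite{Rob78}. The rows we use are
those of the tiling by right-angled pentagons, see~\cite{Mar00}. No geometry is
needed to read the proofs.

\medskip\noindent\textit{Organization of the paper.}
Section~\ref{s:def} defines the problem and the classes of plants.
Section~\ref{s:upper} gives the algorithm, and Section~\ref{s:lower} the
undecidability proof.

\section{Basic definitions and observations}\label{s:def}

\subsection{Zielonka automata}

Let $\PP$ be a finite set of processes. A \emph{distributed alphabet} is a finite
set $\Sigma$ of actions, each with a nonempty set $\dom(a)\subseteq\PP$ of
participants. We put $\Sigma_p=\{a\mid p\in\dom(a)\}$. An action with one
participant is \emph{local}, and the others are \emph{communications}. Two
actions are \emph{independent} if they have no common participant. A
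\emph{trace} is a class of words under the congruence $\sim$ that swaps adjacent
independent actions.

We see a trace as a partially ordered set of \emph{events} labelled by
actions~\cite{DR95}. Incomparable events are \emph{concurrent}. The prefixes of a
trace correspond to its downward closed sets, and $\past e$ is the prefix formed
by $e$ and the events below it. We write $\max(u)$ for the set of labels of
maximal events of $u$. A trace is \emph{prime} if it has exactly one maximal
event. The \emph{$p$-view} $\view_p(u)$ is $\past e$ for the last event $e$ of
$p$ in $u$. It is empty if $p$ has no event in $u$.

A \emph{Zielonka automaton} $\Aa$ has a finite set of states $S_p$ and an initial
state for each process $p$. For each action $a$ it has a partial function
$\delta_a$ from $\prod_{p\in\dom(a)}S_p$ to itself. Executing $a$ applies
$\delta_a$ to the states of its participants. A \emph{play} is a trace that can
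be executed from the initial states, and $\st_p(u)$ is the state of $p$ after the
play $u$. The \emph{event structure} $\Ee(\Aa)$ is the set of prime plays,
ordered by the prefix relation and labelled by their last actions.

MSO formulas over traces speak about the order and the labels of events. They
define, effectively, the recognizable trace languages~\cite{Tho90,DR95}. We
combine this with Zielonka's theorem, in the form in which each process computes
the image of its view in a finite monoid.

\begin{theorem}[\cite{Zie87,CMZ93,MS97}]\label{th:monitor}
Given finitely many MSO sentences over a distributed alphabet, one can compute a
Zielonka automaton with total transition functions, and a labelling of its
states, such that for every trace $u$ and process $p$ the label of $\st_p(u)$ is
the set of those sentences that hold in $\view_p(u)$.
\end{theorem}

We also use Rabin's theorem. The bound on the running time follows from the usual
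translation of formulas into tree automata.

\begin{theorem}[\cite{Rab69}]\label{th:rabin}
Given a finite alphabet $\Gamma$ and an MSO sentence, it is decidable whether the
sentence holds in the tree $\Gamma^*$ with its successor relations. The time is
elementary when the number of quantifier alternations is fixed.
\end{theorem}

\subsection{The control problem}

We use the formulation of~\cite{Gim17}, in which the question was asked. A
\emph{plant} is a Zielonka automaton with sets $F_p\subseteq S_p$ of final states
and a set $\Sigma^{env}\subseteq\Sigma$ of uncontrollable actions. A
\emph{proposal} of $p$ is a set $X$ with
$\Sigma^{env}\cap\Sigma_p\subseteq X\subseteq\Sigma_p$. A \emph{strategy}
$\sigma$ consists of functions $\sigma_p$ from $p$-views to proposals of $p$. The
empty play is a \emph{$\sigma$-play}. A play $ua$ is a $\sigma$-play if $u$ is
one and $a\in\sigma_p(\view_p(u))$ for all $p\in\dom(a)$.

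\begin{definition}
A strategy $\sigma$ is \emph{winning} if there are finitely many $\sigma$-plays,
and all processes are in final states after every maximal $\sigma$-play. The
\emph{control problem} asks whether a given plant has a winning strategy.
\end{definition}

\subsection{Connected communication}

\begin{definition}\label{d:conn}
Let $k,l\ge1$. A \emph{$(k,l)$-split} in a trace consists of $k$ events of one
process and $l$ events of another, such that each of the former is concurrent
with each of the latter. A plant is \emph{$(k,l)$-connected} if no prime play
contains a $(k,l)$-split. It is \emph{$(k,l)$-connected up to local actions} if
no prime play contains a $(k,l)$-split made of communications.
\end{definition}

A split may thus occur in a $(k,l)$-connected plant, provided that no process
ever learns of all of it. The classes are symmetric in $k$ and $l$, and they grow
with both.

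In~\cite{Gim17} a plant is $k$-connectedly communicating if the following holds
for every prime play $uvw$ and all processes $p,q$: when $v$ has at least $k$
events of $p$ and none of $q$, then $w$ has no event of $q$. Such a plant is
$(k,1)$-connected. Indeed, suppose that in a prime play the events
$f_1<\dots<f_k$ of $p$ are concurrent with an event $e$ of $q$. The interval
$v=[f_1,f_k]$ contains no event of $q$, as such an event would be comparable
with $e$. Taking $uv=\past f_k$ leaves $e$ in $w$, a contradiction.

\begin{remark}\label{r:reading}
Weakly $k$-connectedly communicating plants are described in~\cite{Gim17} in
words. Two processes making $k$ steps each without hearing from one another,
directly or indirectly, form a $(k,k)$-split. One may then require that nobody
learns of the whole split, as in Definition~\ref{d:conn}, or that these two
processes never hear from each other again. Our results hold under both readings.

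For the lower bound this is because no play will contain a $(2,2)$-split at all.
For the upper bound, suppose that a prime play contains a $(k,1)$-split
$f_1<\dots<f_k$, $e$, where the $f_i$ are events of $p$. Follow a chain of
immediate successors from $e$ to the maximal event. Let $e'$ be the last event on
it that is not above $f_1$, and let $q'$ be a process that $e'$ shares with the
next one. Then $e'$ is concurrent with all the $f_i$, and $q'$ hears from $p$ at
the next event. So the plant violates the second requirement too.
\end{remark}

\section{The upper bound for $(k,1)$-connected plants}\label{s:upper}

Fix a plant $\Aa$ that is $(k,1)$-connected up to local actions. Its processes
can make long local computations in parallel, so $\Ee(\Aa)$ may contain grids.
We first remove local actions with the help of plans. What remains can be
interpreted in a tree.

An \emph{offer} of $p$ is a pair $(s,X)$ of a state and a proposal of $p$. Under
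a strategy $\sigma$, the offer that $p$ \emph{makes} after $u$ is
$(\st_p(u),\sigma_p(\view_p(u)))$. A tuple $(s_p,X_p)_{p\in\PP}$ of offers is
\emph{losing} if some $s_p$ is not final, and there is no action $a$ that is
executable from these states and belongs to $X_p$ for all $p\in\dom(a)$. So
$\sigma$ is winning iff it has finitely many plays and the offers made after them
never form a losing tuple.

The next definition is a variant of the admissible plans of~\cite{GGMW13}. It
records all intermediate offers, because a communication may interrupt a local
computation at any point.

\begin{definition}
A \emph{local strategy} of $p$ is a function $\rho$ from words of local actions
of $p$ to proposals of $p$. A \emph{run} of $\rho$ from $s\in S_p$ is a word of
local actions that is executable from $s$ and in which every letter is proposed
by $\rho$ after the preceding prefix. A run $x$ leading to $s'$ \emph{yields} the
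offer $(s',\rho(x))$. If $\rho$ has finitely many runs from $s$, then the set of
offers they yield is an \emph{admissible plan in $s$}.
\end{definition}

Admissible plans can be computed. By induction on the length of the longest run,
they form the least family with the following property. If $(s,X)$ is an offer,
and $T_a$ is admissible in $\delta_a(s)$ for each local $a\in X$ executable from
$s$, then $\{(s,X)\}\cup\bigcup_aT_a$ is admissible in $s$.

\medskip\noindent\textit{The automaton $\Bb$.}
The processes, states and initial states of $\Bb$ are those of $\Aa$. Its actions
are the tuples
\[
b=\bigl(a,(s_p,X_p)_{p\in\dom(a)}\bigr),
\]
where $a$ is a communication, each $(s_p,X_p)$ is an offer of $p$ with
$a\in X_p$, and $\delta_a((s_p)_p)$ is defined. We put $\dom(b)=\dom(a)$. The
action $b$ is executable when every participant $p$ can reach $s_p$ from its
current state by local actions of $\Aa$. It leads to $\delta_a((s_p)_p)$.

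An \emph{expansion} of a trace $t$ of $\Bb$ replaces each event $(a,\dots)$ by
$a$, preceded by a word of local actions of $p$ for each $p\in\dom(a)$. The
inserted events do not change the order between communications, and each of them
lies below the communication it precedes. Hence an expansion of a prime trace is
prime, and the $p$-view of an expansion of $t$ is the corresponding expansion of
$\view_p(t)$. Every play of $\Bb$ has an expansion that is a play of $\Aa$. With
$K=k|\PP|$, the assumption on $\Aa$ therefore gives:
\begin{equation}\label{e:bounded}
\text{in a prime play of $\Bb$, each event is concurrent with fewer than $K$
events.}
\end{equation}

An \emph{assignment} $\tau$ gives a set $\tau_p(t)$ of offers of $p$, for each
process $p$ and each $p$-view $t$ of $\Bb$. The empty play is a
\emph{$\tau$-play}. A play $tb$ of $\Bb$ with $b=(a,(o_p)_p)$ is a $\tau$-play if
$t$ is one and $o_p\in\tau_p(\view_p(t))$ for all $p\in\dom(a)$. The assignment
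is \emph{winning} if:
\begin{itemize}
\item[(W1)] there are finitely many $\tau$-plays;
\item[(W2)] for every $\tau$-play $t$, each $\tau_p(\view_p(t))$ is an admissible
plan in $\st_p(t)$, and $\prod_{p}\tau_p(\view_p(t))$ contains no losing tuple.
\end{itemize}

\begin{lemma}\label{l:plans}
$\Aa$ has a winning strategy iff $\Bb$ has a winning assignment.
\end{lemma}

\begin{proof}
\textit{From $\sigma$ to $\tau$.}
Let $\sigma$ be winning. By induction on length we define $\tau$ and, for every
$\tau$-play $t$, an expansion $E(t)$ that is a $\sigma$-play and reaches the same
states as $t$. The empty play is its own expansion.

Let $t$ be a $\tau$-play that is a $p$-view. Consider the local strategy
$x\mapsto\sigma_p(E(t)x)$. Each of its runs $x$ from $\st_p(t)$ gives a
$\sigma$-play $E(t)x$, so there are finitely many runs. Let $\tau_p(t)$ be the
resulting plan. For each $o\in\tau_p(t)$ fix a run $x(t,p,o)$ that yields $o$. On
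views that are not $\tau$-plays the value of $\tau$ is arbitrary. For a
$\tau$-play $tb$ with $b=(a,(o_p)_p)$ put
\[
E(tb)=E(t)\Bigl(\prod_{p\in\dom(a)}x(\view_p(t),p,o_p)\Bigr)a .
\]
The words inserted before an event depend only on that event and its past. So $E$
is well defined on traces, and $\view_p(E(t))=E(\view_p(t))$.

It follows that for every $Q\subseteq\PP$ and all offers
$o_p\in\tau_p(\view_p(t))$, $p\in Q$, the trace
$E(t)\prod_{p\in Q}x(\view_p(t),p,o_p)$ is a $\sigma$-play after which each
$p\in Q$ makes the offer $o_p$. For $Q=\dom(a)$ this shows that $E(tb)$ is a
$\sigma$-play with the right states, which completes the induction. For $Q=\PP$
it excludes losing tuples, so (W2) holds. Finally, (W1) follows from
$|t|\le|E(t)|$.

\smallskip\textit{From $\tau$ to $\sigma$.}
Let $\tau$ be winning. For every plan $T$ admissible in a state $s$ of $p$, fix a
local strategy $\rho_{p,s,T}$ that witnesses this. By induction on length we
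define $\sigma$ and, for every $\sigma$-play $u$, a $\tau$-play $\sk(u)$. It is
obtained from $u$ by erasing the local events, and by adding to each
communication the offers that its participants made just before it. Note that
$\view_p(\sk(u))=\sk(\view_p(u))$.

Let $u$ be a $\sigma$-play that is a $p$-view. Write $u=u'x$, where $x$ consists
of the local actions of $p$ since its last communication, or since the beginning
if there was none. Put $s=\st_p(u')=\st_p(\sk(u))$ and $T=\tau_p(\sk(u))$. By
(W2) the plan $T$ is admissible in $s$, and we set
$\sigma_p(u)=\rho_{p,s,T}(x)$. On other views $\sigma$ is arbitrary.

Since $x$ is a run of $\rho_{p,s,T}$, the offer made by $p$ after any
$\sigma$-play $u$ belongs to $\tau_p(\view_p(\sk(u)))$. Hence $\sk(ua)$ is a
$\tau$-play whenever $ua$ is a $\sigma$-play, which completes the induction. By
(W2) the offers made never form a losing tuple. By (W1) the number of
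communications in a $\sigma$-play is bounded. Between communications a process
follows one of finitely many local strategies, each with finitely many runs. So
there are finitely many $\sigma$-plays.\qed
\end{proof}

Let $\Gamma$ be the alphabet of $\Bb$, with a fixed linear order. For a trace
$t$, let $\nf(t)$ be its lexicographically least linearization.

\begin{lemma}\label{l:tree}
Let $\Bb$ be any Zielonka automaton satisfying~\eqref{e:bounded}. The image of
$\Ee(\Bb)$ under $\nf$, with its order and its labels, is effectively
MSO-definable in the tree $\Gamma^*$. So are the states reached on its elements.
\end{lemma}

\begin{proof}
Lexicographic normal forms constitute a regular language~\cite{DR95}. A finite
automaton reading a linearization of $t$ can compute $\max(t)$ and the states
reached in $\Bb$. This takes care of everything except the order.

The word $\nf(t')$ is built by repeatedly removing the minimal event with the
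least label. Let $t$ be a prefix of $t'$. Whenever this procedure removes an
event of $t$, that event also has the least label among the minimal remaining
events of $t$. So $\nf(t)$ is the subword of $\nf(t')$ formed by the events
of~$t$.

We claim that a prime play $t$ is a prefix of a prime play $t'$ iff there are
words $z,y,y',r$ such that
\[
|y|<2K,\qquad y\sim y'r,\qquad \nf(t)=zy',\qquad
zy\text{ is a prefix of the word }\nf(t').
\]
There are finitely many choices for $y$ and $y'$, so the claim proves the lemma.

The condition is clearly sufficient. Conversely, let $e$ be the maximal event of
$t$, and cut $\nf(t')$ just after $e$. Write the resulting word as $zy$, where
$z$ is its longest prefix made of events of $t$. The events of $y$ outside $t$
are listed before $e$ and are not below $e$. They are thus concurrent with $e$,
and there are fewer than $K$ of them. If $y$ is nonempty, its first event $f$ is
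outside $t$. The events of $y$ inside $t$ are listed after $f$, and they are not
above $f$ because $t$ is downward closed. They are thus concurrent with $f$, and
there are fewer than $K$ of them too. Take for $y'$ and $r$ the subwords of $y$
inside and outside $t$.\qed
\end{proof}

\begin{theorem}\label{th:upper}
The control problem is decidable for plants that are $(k,1)$-connected up to
local actions. The running time is elementary in $k$ and the size of the plant.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:plans} and Theorem~\ref{th:rabin}, it suffices to express in the
tree $\Gamma^*$ that $\Bb$ has a winning assignment. Lemma~\ref{l:tree} lets us
speak about $\Ee(\Bb)$.

We represent a play by the set of its prime prefixes. The sets so obtained are
exactly the finite, downward closed sets $Z\subseteq\Ee(\Bb)$ in which any two
elements with dependent last actions are comparable. To see that such a set comes
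from a play, remove from it a maximal element $t'b$. By induction the rest
represents a play $t$. The least prefix of $t$ that contains all events dependent
on $b$ is $t'$. So $tb$ is a play, and $Z$ represents it.

Finiteness is MSO-definable in $\Gamma^*$, so we can quantify over plays. The
$p$-view of $Z$ is its greatest element with last action involving $p$, or is
empty if there is no such element. An assignment is described by one set variable
for each process and offer, together with a finite disjunction over its values on
the empty view. The set $Z$ represents a $\tau$-play iff for each of its elements
$t'b$, with $b=(a,(o_p)_p)$, we have $o_p\in\tau_p(\view_p(t'))$ for all
$p\in\dom(a)$. Condition (W2) can now be written down directly, using the
computed list of admissible plans. Condition (W1) says that the set of prime
$\tau$-plays is finite.

The alphabet $\Gamma$, the word automata and the disjunctions involved have
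elementary size. The number of quantifier alternations does not depend on the
input.\qed
\end{proof}

\section{The lower bound}\label{s:lower}

We reduce the halting problem to the control of plants without $(2,2)$-splits.
First we describe the patterns of communication that these plants will have.
Then we show how a plant can force its controllers to colour the patterns.
Finally we code computations by colourings.

\subsection{Reduced traces}

Both the processes and the letters are the elements of $\ZZ_5$, and
$\dom(i)=\{i-1,i+1\}$. Two letters are independent iff they differ by $\pm1$.
Hence for a nonempty trace $x$ the set $\max(x)$ has the form $\{i\}$ or
$\{i,i+1\}$, and
\begin{equation}\label{e:max}
\max(x\cdot i)=\{i\}\cup\bigl(\max(x)\cap\{i-1,i+1\}\bigr).
\end{equation}
A trace is \emph{reduced} if between any two occurrences of a letter $i$ there is
an occurrence of $i+2$ or of $i-2$. So $x\cdot i$ is reduced iff $x$ is reduced
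and $i\notin\max(x)$. Moreover, $i\in\max(x)$ iff both participants of $i$ have
$i$ as their last letter in $x$. The reduced traces are therefore the plays of a
Zielonka automaton $\mathcal R$ in which each process remembers its last letter.

\begin{lemma}\label{l:nosplit}
A reduced trace contains no $(2,2)$-split.
\end{lemma}

\begin{proof}
Suppose that $e_1<e_2$ are both concurrent with $f_1<f_2$. Then every event of
the interval $[e_1,e_2]$ is concurrent with every event of $[f_1,f_2]$. As the
trace is reduced, each of the two intervals carries at least two different
letters. We get two letters with two common neighbours in the cycle $\ZZ_5$,
which is impossible.\qed
\end{proof}

We call nonempty reduced traces \emph{cells}. The cells of length $n$ form
\emph{row $n$}. Put $d_n=(-1)^n$. For a cell $x$ of row $n$, the letters outside
$\max(x)$ form an arc of $\ZZ_5$. We list them as $b_1,\dots,b_m$ with
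$b_{j+1}=b_j+d_n$, and call $xb_1,\dots,xb_m$, in this order, the \emph{children}
of $x$. Here $m=4$ if $x$ is prime, and $m=3$ otherwise. By~\eqref{e:max} the
first and the last child are not prime. The other children, called \emph{inner},
are prime.

For cells $x,y$ we write $x\to y$ if $x=z\cdot b$ and $y=z\cdot(b+d_{|z|})$ for
some trace $z$ and letter $b$. Outside row $1$, this says that $x$ and $y$ are
consecutive children of some cell. In all cases at least one of them is prime.

\begin{example}
Row $1$ is $0\to1\to2\to3\to4\to0$. The children of $0$ are
$04\to03\to02\to01$, and $01=10$ is also the first child of $1$. The children of
$03$ and $02$ give the path
$034\to030\to031\to032=023\to024\to020\to021$.
\end{example}

\begin{lemma}\label{l:rows}
The relation $\to$ arranges each row in a single cycle. If $x\to y$, then the
last child of $x$ is the first child of $y$. The cycle of row $n+1$ is the
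concatenation of the paths of children of the cells of row $n$, taken in their
cyclic order.
\end{lemma}

\begin{proof}
Let $x\to y$ be in row $n$, with $x=zb$, $y=zb'$ and $b'=b+d_{n-1}=b-d_n$.
Neither $b$ nor $b'$ is in $\max(z)$, so $b'\notin\max(x)$ and $b\notin\max(y)$.
Since $b'+d_n\in\max(x)$, the last child of $x$ is $xb'$. Since
$b-d_n\in\max(y)$, the first child of $y$ is $yb$. They are equal because $b$ and
$b'$ are independent.

Row $1$ is a cycle. If row $n$ is a cycle, then the paths of children concatenate
into a closed walk that contains all cells and all edges of row $n+1$. A cell $y$
of this row is a child of exactly $|\max(y)|$ cells. If $y$ is prime, it occurs
in one path, as an inner child. Otherwise it occurs as an end of two paths, and
these two occurrences are glued together. So the walk visits each cell once.\qed
\end{proof}

\subsection{Enforcing a colouring}

Call process $i-1$ the \emph{speaker} of the letter $i$, and process $i+1$ its
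\emph{listener}. Let $C$ be a nonempty finite set of colours. \emph{Coloured
traces} are traces over $\ZZ_5\times C$, with $\dom(i,c)=\dom(i)$. A
\emph{colouring} $\gamma$ consists of functions $\gamma_p$ from reduced $p$-views
to $C$. It turns a reduced trace $x$ into a coloured trace $\gamma(x)$, in which
each event gets its colour from its speaker:
\[
\gamma(\varepsilon)=\varepsilon,\qquad
\gamma(x\cdot i)=\gamma(x)\cdot\bigl(i,\gamma_{i-1}(\view_{i-1}(x))\bigr).
\]

\begin{definition}
Let $\Bad$ and $\Stop$ be MSO sentences over coloured traces. A reduced trace $x$
is \emph{live} for $\gamma$ if no prime prefix of $\gamma(x)$ satisfies $\Stop$.
The colouring $\gamma$ is a \emph{solution} if there are finitely many live
traces, and $\gamma(x)$ does not satisfy $\Bad$ for any live prime $x$.
\end{definition}

We want a plant that has a winning strategy iff there is a solution. Announcing
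colours by separate actions would create $(2,2)$-splits, so the coloured letters
themselves have to be controllable. Challenges will prevent the controllers from
simply blocking them.

\medskip\noindent\textit{The plant $\mathcal P$.}
Let the \emph{monitor} be the automaton of Theorem~\ref{th:monitor} for $\Bad$
and $\Stop$. The \emph{demands} of a process $q$ are the following sets of
actions: the set $\{q-1\}\times C$, which is a demand \emph{on} the letter $q-1$,
and the singletons $\{(q+1,c)\}$ for $c\in C$, which are demands on $q+1$.

The state of a process consists of its last letter, if any, and a mode. The
process is either \emph{active}, with a state of the monitor, or \emph{waiting},
with a demand, or \emph{idle}, or \emph{failed}. Active and idle states are
final. Initially all processes are active, in the initial states of the monitor.

Every action has a letter $i$ and the participants $\dom(i)$. It is executable
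only if the participants do not both have last letter $i$, and it sets their last
letters to $i$. Subject to this guard, there are three kinds of transitions.
\begin{enumerate}
\item \emph{Steps.} The controllable action $(i,c)$ is executable when both
participants are active. They update the monitor, which evaluates the two
sentences on their new common view. If $\Stop$ holds, both become idle. If $\Bad$
holds and $\Stop$ does not, both fail. Otherwise they stay active.
\item \emph{Challenges.} These are uncontrollable, and are executable when both
participants are active. A challenge with letter $i$ makes each participant
either idle, or waiting with a demand on its letter other than $i$. There is one
action for each such choice.
\item \emph{Answers.} The action $(i,c)$ is also executable when no participant
has failed and some participant is waiting with a demand containing $(i,c)$.
A participant that is waiting with a demand on its other letter keeps its mode.
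Every other participant becomes idle.
\end{enumerate}
Steps and answers use the same actions. So a process that refuses a step also
refuses to answer a challenge that may have been placed concurrently.

Because of the guard, the letters of any play of $\mathcal P$ form a reduced
trace with the same order on events. By Lemma~\ref{l:nosplit}, no play of
$\mathcal P$ contains a $(2,2)$-split.

\begin{lemma}\label{l:complete}
If there is a solution, then $\mathcal P$ has a winning strategy.
\end{lemma}

\begin{proof}
Let $\gamma$ be a solution. A process that is not active proposes all its
actions. An active process $p$ proposes the challenges, all of $\{p-1\}\times C$,
and the action $(p+1,\gamma_p(x))$, where $x$ is the trace of letters of its
view.

Consider a play of this strategy. A process never becomes active again, so the
events below a step are steps that left their participants active. Hence the
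steps form a prefix of the play, and this prefix has the form $\gamma(x)$. A step
whose past satisfies $\Stop$ is maximal in $\gamma(x)$. Removing these steps, at
most two, leaves a live trace. It follows that the number of steps is bounded and
that no process fails. There are at most two challenges, since each uses up two
active processes. There are at most four answers, since each ends the waiting of
some process. So the strategy has finitely many plays.

It remains to show that a play is not maximal if some process $q$ is waiting
after it, with a demand on a letter $i$. The last letter of $q$ is not $i$, so
the guard for $i$ holds. Also, $q$ proposes all its actions. If $q$ is the
speaker of $i$, then its partner is the listener, and proposes all actions
$(i,c)$. If $q$ is the listener, then its demand is $\{i\}\times C$, and its
partner proposes at least one action of this set. In both cases an answer is
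possible.\qed
\end{proof}

\begin{lemma}\label{l:sound}
If $\mathcal P$ has a winning strategy, then there is a solution.
\end{lemma}

\begin{proof}
Let $\sigma$ be winning. Call a $\sigma$-play \emph{clean} if all processes are
active after it. Prefixes of clean plays are clean. We claim that for every clean
$p$-view $v$, the proposal $\sigma_p(v)$ contains all of $\{p-1\}\times C$ and at
least one action of $\{p+1\}\times C$.

The trace $v$ is empty, or is prime with last letter $p\pm1$. So after $v$ the
environment can play two challenges, with the letters $p+2$ and $p-2$. Their
participants are $\{p+1,p-2\}$ and $\{p+2,p-1\}$, that is, the four processes
other than $p$. The view of $p$ remains $v$. The environment can choose the
challenges so that process $p+2$ waits with the demand $\{p+1\}\times C$ and the
other three are idle. Alternatively, for any $c$, it can make process $p-2$ wait
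with the demand $\{(p-1,c)\}$ and the other three idle. Now only $p$ is active,
so only actions of the demand are executable. The waiting process is not in a
final state, so the play is not maximal. Hence $\sigma_p(v)$ meets the demand.
This proves the claim.

We define $\gamma_p(x)$ by induction on the length of the reduced $p$-view $x$.
The trace $\gamma(x)$ depends only on values at shorter views. If it is a clean
play, choose $\gamma_p(x)$ so that $(p+1,\gamma_p(x))\in\sigma_p(\gamma(x))$.
Otherwise choose any colour.

We show by induction that $\gamma(x)$ is a clean play for every live $x$. Suppose
that $x\cdot i$ is live. Then $x$ is live, so $\gamma(x)$ is clean. The step from
$\gamma(x)$ to $\gamma(x\cdot i)$ is executable. The speaker proposes it by the
choice of $\gamma$, and the listener by the claim. The past of this step does not
satisfy $\Stop$. It does not satisfy $\Bad$ either, because failure is permanent
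and $\sigma$ is winning. So $\gamma(x\cdot i)$ is clean. We have also shown that
no live prime trace gives $\Bad$. Since $\sigma$ has finitely many plays, there
are finitely many live traces.\qed
\end{proof}

\subsection{Coding a computation}

Let $M$ be a deterministic Turing machine started on an empty tape with positions
$1,2,\dots$ We may assume that its head stays in place during the first step and
never moves left from position $1$, and that a halting configuration repeats
forever. Let $\Delta$ be the set of tape symbols and of pairs (state, symbol).
Let $w(n,j)\in\Delta$ be the content of position $j$ at time $n$, where time $1$
is the start. For $n\ge2$ the positions $j\ge n$ are blank and unvisited at time
$n$. The usual local rule $f:\Delta^3\to\Delta$ of $M$ satisfies
\[
w(n+1,j)=f\bigl(w(n,j-1),w(n,j),w(n,j+1)\bigr)\qquad(1\le j\le n),
\]
where $j\pm1$ is taken cyclically in $\{1,\dots,n\}$. The cyclic reading is
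harmless, as the head never moves across the link from position $n$ back to
position $1$.

\medskip\noindent\textit{Tilings.}
We single out $n$ \emph{marked} cells $m(n,1),\dots,m(n,n)$ in row $n$. The cell
$m(1,1)$ is the letter $0$. For $j\le n$, the cell $m(n+1,j)$ is the second child
of $m(n,j)$. The cell $m(n+1,n+1)$ is the third child of $m(n,n)$. By induction
all marked cells are prime, and by Lemma~\ref{l:rows} they occur in each row in
the cyclic order of their indices. Explicitly, $m(n,j)$ is the linearly ordered
trace $i_1\cdots i_n$ with
\begin{equation}\label{e:marked}
i_1=0,\qquad i_{s+1}=i_s+3d_s\ \text{ for }s<j,\qquad
i_{s+1}=i_s+2d_s\ \text{ for }s\ge j.
\end{equation}

A \emph{tile} is a triple $(\ell,r,h)\in\Delta^2\times\Delta^2\times\{0,1\}$. A
\emph{tiling} $\theta$ gives a tile to every cell. We consider the following
rules.
\begin{itemize}
\item[(R1)] An unmarked cell has $\ell=r$. A marked cell has
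$\ell=(\alpha^-,\alpha)$ and $r=(\alpha,\alpha^+)$ for some
$\alpha^-,\alpha,\alpha^+$, and has $h=0$ if $\alpha$ contains a non-halting
state. At $m(1,1)$ we have $\alpha=w(1,1)$. At $m(n,n)$ with $n\ge2$ the symbol
$\alpha$ is blank.
\item[(R2)] If $x\to y$, then $r$ at $x$ equals $\ell$ at $y$, and the two cells
have the same bit $h$.
\item[(R3)] For $j\le n$, the symbol $\alpha$ at $m(n+1,j)$ equals
$f(\alpha^-,\alpha,\alpha^+)$ evaluated at $m(n,j)$.
\end{itemize}

\begin{lemma}\label{l:tiling}
If a tiling obeys the rules on rows $1,\dots,n$, and some cell of row $n$ has
$h=1$, then $M$ halts. If $M$ halts at time $N$, then some tiling obeys all the
rules and has $h=1$ on all rows $n\ge N$.
\end{lemma}

\begin{proof}
By (R1) and (R2), the pair $r$ at a marked cell equals the pair $\ell$ at the
next marked cell of the cycle. So $\alpha^-$ and $\alpha^+$ are the symbols
$\alpha$ of the neighbouring marked cells. By induction, (R1) and (R3) give
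$\alpha=w(s,j)$ at $m(s,j)$ for all $j\le s\le n$. The bit $h$ is constant on row
$n$, so it is $1$ at the marked cell that carries the head. By (R1) the state
there is halting.

For the second statement, give $m(n,j)$ the pairs $\ell=(w(n,j-1),w(n,j))$ and
$r=(w(n,j),w(n,j+1))$, with cyclic indices. At an unmarked cell, let both pairs
equal the pair $r$ of the preceding marked cell. Put $h=1$ exactly on the rows
$n\ge N$.\qed
\end{proof}

\medskip\noindent\textit{Reading tiles from colours.}
Views are prime or empty, so the tile of a non-prime cell has to be stored
elsewhere. Put $\hat x=x$ if the cell $x$ is prime, and let $\hat x$ be its
unique inner child otherwise. Let $C$ be the set of pairs of tiles. For a
colouring $\gamma$ and a prime cell $y$ with last letter $i$, put
$\col(y)=\gamma_{i+1}(y)$. The colouring defines a tiling $\theta_\gamma$: the
tile of $x$ is the first component of $\col(\hat x)$ if $x$ is prime, and the
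second component otherwise. A prime cell is a child of at most one cell, so every
tiling has the form $\theta_\gamma$.

Let $e$ be an event with letter $i$ in a reduced trace $t$. If the next event of
process $i+1$ has letter $i+2$, we say that this event \emph{reveals} the cell
$\past e$. Its speaker is $i+1$, so its colour in $\gamma(t)$ is
$\col(\past e)$. We say that $t$ \emph{shows} a cell $x$ if some event of $t$
reveals $\hat x$. In this case $x$ is a prefix of $t$, and $\theta_\gamma(x)$ can
be read from $\gamma(t)$.

\begin{lemma}\label{l:show}
For every instance of a rule on rows $1,\dots,n$, there is a prime cell of length
at most $n+5$ that shows all cells of this instance.
\end{lemma}

\begin{proof}
Every cell $t$ can be extended by at most three letters to a prime cell in which
$\past e$ is revealed for each maximal event $e$ of $t$. If $\max(t)=\{i\}$, take
$t\cdot(i+2)$. If $\max(t)=\{i,i+1\}$, take $t\cdot(i+2)\cdot(i+3)\cdot i$. In
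the second case the successive sets of maximal letters are $\{i+1,i+2\}$,
$\{i+2,i+3\}$ and $\{i\}$, so the result is reduced and prime. The first two new
events are independent, and reveal the pasts of the two maximal events of $t$.

It remains to find a suitable cell $t$ of length at most $n+2$ for each instance,
and to extend it in this way.

For (R1) at a cell $x$, take $t=\hat x$.

For (R3), let $x$ be the parent and $i$ its last letter. Take
$t=x\cdot(i+2)\cdot(i+3)$. Its event $i+2$ reveals $x$, and the pasts of its
maximal events are the two inner children of $x$.

For (R2), at least one of the two cells is prime. Call it $x$ and the other one
$y$. Then $x=z\cdot b$ and $y=z\cdot(b+d)$ with $d=\pm1$. If $y$ is prime, take
$t=z\cdot b\cdot(b+d)$, whose maximal events have the pasts $x$ and $y$.
Otherwise $\max(y)=\{b+d,b+2d\}$, because $b\notin\max(z)$. So
$\hat y=y\cdot(b+4d)=y\cdot(b-d)$. The letter $b$ is independent of both $b+d$
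and $b-d$, hence
\[
t=\hat y\cdot b=x\cdot(b+d)\cdot(b-d)
\]
is a cell whose maximal events have the pasts $x$ and $\hat y$.\qed
\end{proof}

We can now choose the two sentences.
\begin{itemize}
\item $\Bad$ says that the trace shows all cells of some instance of a rule, and
that the tiles read from the revealing events violate this instance.
\item $\Stop$ says that the trace shows a prime cell $y$ whose tile has $h=1$,
and that it has at least six events outside $y$.
\end{itemize}
Both are MSO sentences computable from $M$. Prefixes are downward closed sets,
and revealing is a first-order relation between events. The relation $\to$
between prefixes refers to the parity of their length. This parity is definable
letter by letter, since events with the same letter are linearly ordered.
Finally, by~\eqref{e:marked} the marked cells, and the cells $m(n,n)$ among them,
are linearly ordered traces forming regular languages.

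\begin{lemma}\label{l:halt}
There is a solution for $\Bad$ and $\Stop$ iff $M$ halts.
\end{lemma}

\begin{proof}
Let $\gamma$ be a solution. There are infinitely many cells, so some cell is not
live. Hence some prime cell has $h=1$ in $\theta_\gamma$. Let $n$ be the least
length of such a cell. If $\gamma(t)$ satisfies $\Stop$ then $|t|\ge n+6$, so all
cells of length at most $n+5$ are live. By Lemma~\ref{l:show}, the tiling
$\theta_\gamma$ obeys the rules on rows $1,\dots,n$. By Lemma~\ref{l:tiling}, $M$
halts.

Conversely, let $M$ halt at time $N$. Choose $\gamma$ so that $\theta_\gamma$ is
the tiling of Lemma~\ref{l:tiling}. Then no trace $\gamma(t)$ satisfies $\Bad$.
We show that no cell $t$ of length at least $5(N+6)$ is live. Such a cell has
events $e_1<\dots<e_{N+6}$ that are consecutive occurrences of one letter $i$.
Since $t$ is reduced, one of the letters $i+2$ and $i-2$ occurs between $e_N$ and
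$e_{N+1}$. If $i+2$ does, its first occurrence there reveals $\past e_N$. If
$i-2$ does, and $g$ is its last occurrence there, then $e_{N+1}$ reveals
$\past g$. In both cases $\past e_{N+6}$ shows a prime cell of length at least
$N$ that contains none of $e_{N+1},\dots,e_{N+6}$. So $\gamma(\past e_{N+6})$
satisfies $\Stop$.\qed
\end{proof}

By Lemmas~\ref{l:complete}, \ref{l:sound} and~\ref{l:halt}, the plant
$\mathcal P$ computed from $M$ has a winning strategy iff $M$ halts. This proves:

\begin{theorem}\label{th:lower}
The control problem is undecidable for weakly $2$-connectedly communicating
plants. This holds even for plants with five processes and binary actions in
which no play contains a $(2,2)$-split.
\end{theorem}

\begin{remark}\label{r:local}
The uncontrollable actions can be made local, at the price of a larger bound.
Let a challenge be a local action that makes one active process idle, or waiting
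with any of its demands, and drop the guard for answers. Lemmas~\ref{l:complete}
and~\ref{l:sound} keep their proofs, with at most five challenges and five
answers in the first, and four local challenges in the second. A process takes
part in at most one challenge and three answers, one for itself and one for each
neighbour. So any six of its events include two steps. The steps still form a
prefix whose letters are a reduced trace. Hence no play contains a $(6,6)$-split.
\end{remark}

Theorems~\ref{th:upper} and~\ref{th:lower}, with Remark~\ref{r:reading}, give the
classification.

\begin{corollary}
For $k,l\ge1$, the control problem for $(k,l)$-connected plants is decidable iff
$\min(k,l)=1$. The same holds for plants that are $(k,l)$-connected up to local
actions. In particular, control of weakly $k$-connectedly communicating plants is
decidable iff $k=1$.
\end{corollary}

The threshold for MSO theories is the same. The second part of the next statement
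gives an example with five actions of the phenomenon found in~\cite{CC19}.

\begin{corollary}
The MSO theory of $\Ee(\Aa)$ is decidable for every $(k,1)$-connected $\Aa$. It
is undecidable for the $(2,2)$-connected automaton $\mathcal R$.
\end{corollary}

\begin{proof}
A $(k,1)$-connected automaton satisfies~\eqref{e:bounded}, so Lemma~\ref{l:tree}
and Theorem~\ref{th:rabin} apply to it. The elements of $\Ee(\mathcal R)$ are the
prime cells. An MSO sentence can say that there is a map $\col$ from them to $C$
such that some prime cell has $h=1$, and no prime cell satisfies $\Bad$ when its
revealing events are coloured according to $\col$. By Lemmas~\ref{l:tiling}
and~\ref{l:show}, this sentence holds iff $M$ halts.\qed
\end{proof}

\section{Conclusions}

Forbidding two long independent runs does not make control with causal memory
decidable. In the plants of Theorem~\ref{th:lower}, a long run can be concurrent
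with only a single communication, and this is already enough to code a Turing
machine. If, inside every view, each communication is concurrent with boundedly
many others, then the problem is decidable on every architecture. Local
computation need not be restricted, since plans summarize it.

We have not determined the exact complexity of the decidable case. For plants
whose uncontrollable actions are all local, Remark~\ref{r:local} leaves open the
bounds $2\le k\le5$. A broader question is to characterize the regular sets of
communication patterns over which control is decidable. The reduced traces show
that the absence of grids is not a sufficient condition.

\end{document}
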